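# Commensurability sets the relaxation time of strongly interacting boundary-driven bosonic chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a Bose–Hubbard chain of arbitrary length with interactions $Uu_l$ and Lindblad baths at one or both ends. We prove that the power of $U$ governing its relaxation depends on arithmetic relations among the $u_l$. For uniform interactions the relaxation time is of order $U^2$, however far the sites are from the baths. For generic interactions it is of order $U^{2r}$, where $r$ is the largest distance to a bath. Every intermediate even power also occurs. In uniform chains with $r\ge2$, relaxation on the scale $U^2$ is algebraic. These results hold for untruncated bosons with one bath or with balanced baths. With finitely many levels per site, the same powers govern the Liouvillian gap at arbitrary bias.

---

An ion crystal or a transmon array that is damped only at its ends needs some time to forget its initial state. This time limits state preparation, and it decides whether an observed current is stationary. Guo, Mukherjee and Poletti [1] used adiabatic elimination and simulations to show that it grows as $U^2$ for one anharmonic site next to a damped one. They also found that the limits of long time and strong interaction do not commute. Their time scale was derived for strong damping, and only for a site adjacent to a bath.

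Related work includes the exact steady state for balanced baths [1,2], the size dependence of gaps and relaxation times [3,4], and general hypocoercive bounds for Lindblad equations [5,6]. For strongly interacting bosons, resonant exchange of occupations [7], the motion of boson stacks [8] and the removal of one double occupation through an edge [9] have been analyzed. In classical chains, a strongly excited site loses energy at a rate given by a power that grows with its distance from the damping [10–12]. This suggests a time $U^{2r}$ for long chains. To our knowledge, the power of $U$ has not been determined for quantum chains of general length.

In this work we prove upper and lower bounds on the relaxation time for every length and every damping strength. The estimate $U^{2r}$ turns out to be right for generic interactions and wrong for uniform ones. We first treat a single bath, then the long-time tail, and finally the boundary driven chain. All proofs are in the Supplementary Material.

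The model is that of Ref. [1], with $\hbar=1$:

$$\dot\rho=\mathcal L\rho=-i[H,\rho]+\mathcal D\rho,\qquad \mathcal D=\sum_b\big(\Lambda_b^-\,\mathsf D[a_b]+\Lambda_b^+\,\mathsf D[a_b^\dagger]\big),\tag{1}$$

$$H=UV+T,\qquad V=\sum_{l=1}^L\frac{u_l}{2}n_l(n_l-1),\qquad T=J\sum_{l=1}^{L-1}(a_l^\dagger a_{l+1}+{\rm h.c.}).\tag{2}$$

Here $\mathsf D[A]\rho=A\rho A^\dagger-\frac12\{A^\dagger A,\rho\}$, $J\ne0$ and $U\ge1$. The baths act on $b=1$ or on $b=1,L$, and $z_b=\Lambda_b^+/\Lambda_b^-$ lies in $(0,1)$. The bath sites are harmonic, $u_b=0$, and all other sites have $u_l>0$. A uniform potential $\mu N$, with $N=\sum_ln_l$, is removed by a rotating frame. Positive constants $c,C,p,\alpha,\beta$ may depend on $L$, the other fixed parameters and the initial state, but never on $U$ or $t$.

The *depth* of a site is its distance to the nearest bath, and $r\ge1$ is the largest depth. Let $G_k$ be the set of integer combinations of the $u_l$ of depth at most $k$, so that $G_0=\{0\}$. We define two integers:

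- $k_-$ is the smallest $k\ge1$ for which $G_k$ contains every $u_l$.
- $k_+$ is the smallest $k\ge1$ for which $u_{l'}/u_l$ is an integer whenever $l,l'$ are neighbors with ${\rm depth}(l')={\rm depth}(l)+1>k$.

Clearly $k_-\le k_+\le r$. The two coincide in the following cases.

| Interactions on the anharmonic sites | $k_-=k_+$ |
|---|---|
| uniform | $1$ |
| $u_l=2^{-\min({\rm depth}(l),k)}$, with $1\le k\le r$ | $k$ |
| rationally independent | $r$ |

*A single bath*: We use the full Fock space, and we also allow two baths with the same ratio $z_b=z$. The state $\sigma=(1-z)^Lz^N$ is then stationary [1,2]. To exclude extremely close near-resonances, we assume that every nonzero integer combination satisfies

$$\Big|\sum_lm_lu_l\Big|\ge c\Big(\sum_l|m_l|\Big)^{-p}.\tag{3}$$

This holds when all ratios are rational, and also for almost every choice of the $u_l$.

Let $\rho(0)$ commute with $N$ and satisfy ${\rm tr}\,\rho(0)e^{\theta N}<\infty$ for some $\theta>0$. Fock states and products of local thermal states are examples. Then, for all $U\ge1$ and $t>0$,

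$$\|\rho(t)-\sigma\|_1\le C\,\big(U^{2k_+}/t\big)^{\alpha}.\tag{4}$$

Conversely, if the chain starts in the vacuum,

$$\|\rho(t)-\sigma\|_1\ge c\qquad\text{for }t\le c\,U^{2k_-}.\tag{5}$$

The time needed to reach a small fixed accuracy therefore lies between $cU^{2k_-}$ and $CU^{2k_+}$. This fixes the exponent in every row of the table. It also classifies the three-site chain with one bath: the time is of order $U^2$ if $u_3/u_2$ is an integer, and of order $U^4$ otherwise.

The mechanism is as follows. The bath changes the occupation of its anharmonic neighbor at a rate of order $U^{-2}$. In a uniform chain the exchange $(n+1,n)\leftrightarrow(n,n+1)$ costs no energy. These exchanges alone leave many sites of a closed chain frozen [7]. The bath, however, can prepare whichever partner a frozen site needs, so deeper sites cost no further power of $U$. For incommensurate interactions no partner exists, and the energy must reach the bath through a virtual process of order $r$.

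*Long-time tail*: Take a uniform chain with $r\ge2$. Start from $\rho(0)\propto z_0^N$ with $0\le z_0<1$ and $z_0\ne z$, which is the type of quench considered in Ref. [1]. Then

$$\liminf_{U\to\infty}\|\rho(sU^2)-\sigma\|_1\ge c\,s^{-\beta}\qquad\text{for all }s\ge1.\tag{6}$$

Together with Eq. (4), this confines the decay between two power laws. A deep site holding $K$ quanta needs a partner of comparable size, and such partners are exponentially rare in $K$. This bottleneck is absent for a site adjacent to a bath. Algebraic relaxation was previously found under dephasing on all sites [13], whereas here the bulk is free of noise.

*Boundary driven case*: We now allow arbitrary $z_1$ and $z_L$ in $(0,1)$ and keep $d\ge3$ levels on each site, as is done in simulations. Condition (3) is no longer needed. In the definition of $k_+$, the ratio $u_{l'}/u_l$ must now equal one. The table is unchanged.

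For every $U$ the steady state is unique. With $D=d^L$ and $z_*=\min_bz_b$, it obeys

$$\rho_{ss}\ge z_*^{\,D-1}/D.\tag{7}$$

For large $U$, the Liouvillian gap $\Delta$ satisfies

$$c\,U^{-2k_+}\le\Delta\le C\,U^{-2k_-}.\tag{8}$$

Thus $\Delta$ is of order $U^{-2}$ in a uniform chain of any length, at any bias.

The bound (7) does not depend on $U$, so multiple occupations of the anharmonic sites survive in the steady state as $U\to\infty$. Starting from the vacuum, their probability tends to zero when $U\to\infty$ at fixed $t$. The noncommutation of limits found in Ref. [1] therefore holds for every length and every interaction profile.

*Experimental realization*: Three sites suffice to see the effect. With a bath on site 1, changing $u_3=u_2$ to $u_3=u_2/2$ changes the time scale from $U^2$ to $U^4$. The resonance needs only an accuracy of order $J$, since a $U$-independent term $\sum_l\epsilon_ln_l(n_l-1)$ can be included in $T$ without changing the proofs. Our statements are asymptotic, and we have not determined how large $U/J$ must be for the powers to be resolved.

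*Conclusions*: Ratios of anharmonicities select the relaxation time among $U^2,U^4,\dots,U^{2r}$, and the uniform chain attains the smallest of these powers. We have not determined the exponent when $k_-<k_+$, the optimal $\alpha$ and $\beta$, or the dependence of the constants on $L$. Our treatment of unequal baths requires finite $d$.

## Supplementary Material

We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_2$ for the Hilbert–Schmidt norm, and ${\rm ad}_A=[A,\cdot]$. The jump operators $a_b,a_b^\dagger$ are denoted collectively by $A_j$, with rates $\Lambda_j$.

### A. Propagation of commutators along the chain

We show that an operator which almost commutes with the jumps, and is almost an eigenoperator of ${\rm ad}_H$, is almost a scalar.

Let $\Pi_M$ project on $N\le M$. For untruncated bosons, fix an integer $K\ge1$ and compress all operators to $N\le K_1=\kappa K$. The integer $\kappa$ depends only on the $u_l$ and is chosen below. With $d$ levels, set $K=1$, replace every $\Pi_M$ by the identity, and drop all restrictions involving $M$.

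We write $x\lesssim y$ for $x\le CK^py$, with constants independent of $K$. The dimension, $\|T\|$ and $\|V\|$ are all $\lesssim1$. Distinct eigenvalues of ${\rm ad}_V$ are separated by some $g$ with $1/g\lesssim1$. In the untruncated case this follows from Eq. (3).

Let $\omega$ be real and let $Z\neq0$ be an operator, which in the untruncated case commutes with $N$. Define

$$\delta(Y)=\|[Z,Y]\|_2+\|[Z,Y^\dagger]\|_2,\qquad W=[H,Z]-\omega Z,\qquad q=\|W\|_2+\sum_b\delta(a_b),$$

and $Z^\circ=\Pi_KZ-\Pi_K\,{\rm tr}(\Pi_KZ)/{\rm tr}\,\Pi_K$. We claim that, for $k=k_+$ and for $k=r$,

$$\|Z^\circ\|_2\lesssim R:=U^kq+\eta\,\|Z\|_2/U,\tag{1S}$$

where $\eta=0$ if $k=r$ and $\eta=1$ otherwise.

We use three elementary properties of $\delta$:

- $\delta(YY')\le\delta(Y)\|Y'\|+\|Y\|\delta(Y')$.
- $\delta(\Pi_M)=0$.
- $\delta(f(n_l))\le{\rm Lip}(f)\,\delta(n_l)$ for real $f$, as one sees in the Fock basis.

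*Sites up to depth $k$.* The Jacobi identity gives

$$[Z,[H,Y]]=({\rm ad}_H-\omega)[Z,Y]-[W,Y].\tag{2S}$$

Since $|\omega|\le q/\|Z\|_2+2\|H\|$ and $\|[Z,Y]\|_2\le2\|Y\|\|Z\|_2$, we obtain

$$\delta([H,Y])\lesssim U\delta(Y)+\|Y\|q.$$

We also have

$$[H,a_l]=-Jc_l(a_{l-1}+a_{l+1})-Uu_ln_la_l,\tag{3S}$$

with absent neighbors omitted. Here $c_l=1$ for untruncated bosons, and $c_l=1-d\,|d-1\rangle\langle d-1|_l$ for $d$ levels. In both cases $c_l$ is an invertible function of $n_l=a_l^\dagger a_l$. Solving Eq. (3S) for the deeper neighbor and using induction, we find $\delta(a_l)\lesssim U^jq$ at depth $j$.

Let $E_l^{mn}=|m\rangle\langle n|_l$. Call site $l$ *$M$-controlled* if $\delta(\Pi_ME_l^{mn}\Pi_M)\lesssim R$ for all $m,n$. The operator $E_l^{nn}$ is a function of $n_l$, and $E_l^{n-1,n}=a_lE_l^{nn}/\sqrt n$. Products and adjoints give the remaining $E_l^{mn}$. Hence all sites of depth at most $k$ are $K_1$-controlled.

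*Deeper sites.* This step is needed only if $k<r$. Let $\gamma$ be an eigenvalue of ${\rm ad}_V$ closest to $\omega/U$, and let $\mathcal Q$ be the orthogonal projection on its eigenspace. From $\|(U{\rm ad}_V-\omega)Z\|_2\le q+2\|T\|\|Z\|_2$ we get

$$\|Z-\mathcal QZ\|_2\lesssim\frac{q+\|Z\|_2}{U},\qquad |U\gamma-\omega|\le\frac q{\|Z\|_2}+2\|T\|.$$

Let $T_0$ be the part of $T$ that commutes with $V$, and let $P$ be a projector diagonal in the Fock basis. Applying $\mathcal Q$ to Eq. (2S) gives

$$\mathcal Q[Z,[T,P]]=(U\gamma-\omega)\mathcal Q[Z,P]+\mathcal Q[T,[Z,P]]-\mathcal Q[W,P].$$

The right side has norm $\lesssim\delta(P)+q$. Moreover $\mathcal Q[\mathcal QZ,[T,P]]=[\mathcal QZ,[T_0,P]]$. Therefore

$$\delta([T_0,P])\lesssim\delta(P)+q+\|Z\|_2/U.\tag{4S}$$

No factor of $U$ is lost in this inequality.

Now take consecutive sites $l'',l,l'$ of increasing depth, with $l$ of depth at least $k$. Then $u_{l'}=\nu u_l$ for an integer $\nu$. Suppose that $l''$ and $l$ are $M$-controlled. Given $m\ge0$, put $n=\nu m$ and $P=\Pi_ME_l^{nn}$. A hop from $l'$ that raises $n_l$ from $n$ to $n+1$ conserves $V$ exactly when $n_{l'}=m+1$. Thus

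$$\sum_jE_{l''}^{jj}E_l^{n+1,n+1}\,[T_0,P]\,E_l^{nn}E_{l''}^{jj}=J\sqrt{(n+1)(m+1)}\;\Pi_ME_l^{n+1,n}E_{l'}^{m,m+1},$$

where the sum over $j$ eliminates hops from $l''$. By Eq. (4S), this operator has $\delta\lesssim R$.

Set $M'=M/(\nu+1)$. For $m<M'$,

$$E_{l'}^{m,m+1}\Pi_{M'}=\sum_{j\le M'}E_l^{j,n+1}\big(\Pi_ME_l^{n+1,n}E_{l'}^{m,m+1}\big)E_l^{nj}\,\Pi_{M'}.$$

All intermediate states have $N\le M'+n\le M$. With $d$ levels we have $\nu=1$, so all required levels exist. Taking products and adjoints, and using $E^{00}=1-\sum_{m\ge1}E^{mm}$, shows that $l'$ is $M'$-controlled. With $\kappa=(1+\nu_{\max})^r$, every site is eventually $K$-controlled.

*End of the proof.* Each Fock matrix unit $e_{ij}=|i\rangle\langle0|\,|0\rangle\langle j|$ on the range of $\Pi_K$ is a product of $2L$ controlled operators. Equation (1S) now follows from

$$Z^\circ=({\rm tr}\,\Pi_K)^{-1}\sum_{ij}e_{ij}[e_{ji},Z].$$

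*Time-dependent form.* Suppose that $\dot Z_t=i[H,Z_t]+f_t$. We use the standard Fourier argument of control theory [14]. Let $\chi=\sin(\pi t/\tau)$ on $[0,\tau]$, and zero elsewhere. Apply Eq. (1S) to the Fourier transform of $\chi Z_t$ at frequency $\omega$. Up to a phase, its residual $W$ is the transform of $\chi f_t+\dot\chi Z_t$. Plancherel's identity gives

$$\int_0^\tau\!\chi^2\|Z_t^\circ\|_2^2\,dt\lesssim U^{2k}\!\int_0^\tau\!\Big(\|f_t\|_2^2+\sum_j\|[A_j,Z_t]\|_2^2\Big)dt+\Big(\frac{U^{2k}}{\tau^2}+\frac\eta{U^2}\Big)\!\int_0^\tau\!\|Z_t\|_2^2\,dt.\tag{5S}$$

### B. Upper bound on the relaxation time

To avoid domain questions, we compress $H$ and the jumps to $N\le K_*$ and make all estimates uniformly in large $K_*$. The restriction of $\sigma$ remains stationary, so a bound $\rho(0)\le C\sigma$ persists in time. On such states commuting with $N$, successive cutoffs change $\mathcal L\rho$ by at most $CK_*^pz^{K_*}$ in trace norm. Duhamel's formula then gives convergence as $K_*\to\infty$. By contractivity this extends to all states commuting with $N$, and the limit defines the Fock-space evolution.

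Let $X$ be Hermitian, commute with $N$, and satisfy $\|X\|\le1$. Put $X_t=e^{t\mathcal L^*}X$, and let $v(t)$ be its variance in $\sigma$. The identity

$$\mathcal L^*(X^2)-\{X,\mathcal L^*X\}=\sum_j\Lambda_j[A_j,X]^\dagger[A_j,X]$$

and stationarity imply

$$\dot v=-\mathcal E(X_t),\qquad\mathcal E(X)=\sum_j\Lambda_j\,{\rm tr}\,\sigma[A_j,X]^\dagger[A_j,X].\tag{6S}$$

We apply Eq. (5S) to $Z_t=\Pi_{K_1}X_t$, for which $f_t=\Pi_{K_1}\mathcal D^*X_t$. We have

$$\mathcal D^*X=\tfrac12\sum_j\Lambda_j\big(A_j^\dagger[X,A_j]+[A_j^\dagger,X]A_j\big),$$

and $\sigma\ge e^{-CK}$ on $N\le K_1+1$. The first integrand on the right of Eq. (5S) is therefore at most $e^{CK}\mathcal E(X_t)$. Furthermore,

$$\int_0^\tau\mathcal E(X_t)\,dt\le1,\qquad\|Z_t\|_2\lesssim1,\qquad v(t)\le\|Z_t^\circ\|_2^2+4\,{\rm tr}\,\sigma(1-\Pi_K).$$

Since $v$ is nonincreasing, for $\tau\ge1$ we obtain

$$v(\tau)\le e^{CK}y+Ce^{-cK},\qquad y=U^{2k}/\tau+\eta U^{-2}.$$

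As with weak Poincaré inequalities [15], we choose $K$ to be a small multiple of $|\ln y|$. This gives $v(\tau)\le Cy^\alpha$ when $y<1$, and the same bound is trivial otherwise.

The term $U^{-2}$ can be removed. For $\tau\le U^{4r}$, use $k=k_+$ and $U^{-2}\le\tau^{-1/(2r)}$. For $\tau>U^{4r}$, use $k=r$, for which $y\le\tau^{-1/2}$. After decreasing $\alpha$, both cases give

$$v(\tau)\le C(U^{2k_+}/\tau)^\alpha.$$

Finally, $\Pi_n\rho(0)\le e^{C(n+1)}\sigma$, and the rest of $\rho(0)$ has trace at most $Ce^{-\theta n}$. By the Cauchy–Schwarz inequality,

$$|{\rm tr}\,(\rho(\tau)-\sigma)X|\le e^{C(n+1)}v(\tau)^{1/2}+Ce^{-\theta n}.$$

Optimizing over $n$ and taking the supremum over $X$ proves Eq. (4).

### C. Lower bound on the relaxation time

Here $O(U^{-n})$ denotes an operator whose norm on the sector with $N$ quanta is at most $C(1+N)^pU^{-n}$. Since $\sigma$ has all moments, such an operator satisfies $\|Y\|_\sigma:=({\rm tr}\,\sigma Y^\dagger Y)^{1/2}\le CU^{-n}$.

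We use a Schrieffer–Wolff transformation of finite order [16]. There is an anti-Hermitian $S=\sum_{j=1}^nU^{-j}S_j$, commuting with $N$, such that

$$e^{-S}He^S=UV+\sum_{j=0}^{n-1}U^{-j}T_j+O(U^{-n}),\qquad[T_j,V]=0.\tag{7S}$$

Indeed, the coefficient of $U^{1-j}$ is $[V,S_j]+B_j$, where $B_1=T$ and $B_j$ depends only on earlier steps. Let $T_{j-1}$ be the part of $B_j$ commuting with $V$, and set $S_j=-{\rm ad}_V^{-1}(B_j-T_{j-1})$. Equation (3) bounds the inverse polynomially in $N$. Because $e^S$ is unitary, the Taylor remainders are bounded by norms of nested commutators, for all $N$ and all $U\ge1$.

Since $V$ is a sum of on-site terms, ${\rm ad}_V^{-1}$ does not enlarge supports. Thus $S_j$ and $T_{j-1}$ are sums of terms containing at most $j$ hops on at most $j+1$ consecutive sites. In particular, the coefficient of $U^{-j}$ in $e^{-S}a_be^S$ acts only on sites of depth at most $j$.

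Take $k=k_-$ and $n=2k$. Let $F_0$ be the spectral projector on $V\notin G_{k-1}$. It commutes with every $T_j$. It also commutes with every operator supported at depth at most $k-1$, because such operators change $V$ by elements of $G_{k-1}$. Hence $F=e^SF_0e^{-S}$ satisfies

$$[H,F]=O(U^{-2k}),\qquad[A_j,F]=O(U^{-k}).\tag{8S}$$

The projector $F$ annihilates the vacuum. Some site $x$ has $u_x\notin G_{k-1}$, and the state with just two quanta on $x$ lies in the range of $F_0$. Therefore ${\rm tr}\,\sigma F={\rm tr}\,\sigma F_0\ge c$.

On Hermitian operators commuting with $N$, use the scalar product $\langle X,Y\rangle={\rm tr}\,\sigma XY$. The map $i\,{\rm ad}_H$ is antisymmetric. The relation $a_b\sigma=z\sigma a_b$ shows that $\mathcal D^*$ is symmetric, and $-2\langle Y,\mathcal D^*Y\rangle=\mathcal E(Y)$. With $F_t=e^{t\mathcal L^*}F$ and $Y=F_t-F$, we find

$$\frac d{dt}\|Y\|_\sigma^2\le-\mathcal E(Y)+\sqrt{\mathcal E(Y)\mathcal E(F)}+2\|Y\|_\sigma\|[H,F]\|_\sigma\le\frac{\mathcal E(F)}4+2\|Y\|_\sigma\|[H,F]\|_\sigma.$$

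Integration gives

$$\|F_t-F\|_\sigma\le\tfrac12\sqrt{t\,\mathcal E(F)}+t\,\|[H,F]\|_\sigma.\tag{9S}$$

For a vacuum initial state, Eqs. (8S) and (9S) yield

$${\rm tr}\,\rho(t)F\le(1-z)^{-L/2}\|F_t-F\|_\sigma\le C\big(\sqrt t\,U^{-k}+tU^{-2k}\big).$$

This is below $\frac12{\rm tr}\,\sigma F$ for $t\le cU^{2k}$, which proves Eq. (5).

### D. Algebraic tail

Set $u_l=1$ on the anharmonic sites and choose a site $x$ of depth at least 2. Let $V'$ be $V$ without the term at $x$. For a large integer $K$, now let $F_0$ project on

$$n_x=K,\qquad V'\le K^2/200.$$

In these states every other anharmonic site holds at most $K/10+1$ quanta. Three hops can therefore change $V'$ by at most $6(K/10+4)$. If they change $n_x$, they change the energy of site $x$ by at least $K-1$. For $K\ge63$ these changes cannot cancel, so $T_0,T_1,T_2$ commute with $F_0$. Taking $n=3$ in Eq. (7S), the projector $F=e^SF_0e^{-S}$ obeys $[H,F]=O(U^{-3})$, uniformly in $K$.

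Let $b'$ be the neighbor of the bath site $b$. Direct calculation gives

$$e^{-S}a_be^S=a_b+U^{-1}B+O(U^{-2}),\qquad B=J\sum_{m\ge2}\frac{\sqrt m}{m-1}E_{b'}^{m-1,m}.$$

The operator $a_b$ commutes with $F_0$. The operator $B$ is bounded, preserves $n_x$ and lowers $V'$. Thus $[B,F_0]$ acts only on states with $n_x=K$ and $V'>K^2/200$. These have more than $K/10$ quanta outside $x$, so their total weight in $\sigma$ is at most $Ce^{-cK}z^K$.

Put $w={\rm tr}\,\sigma F$. For large $K$ we have $w\ge\frac12(1-z)z^K$, and consequently

$$\mathcal E(F)\le Ce^{-cK}w\,U^{-2}+CU^{-4}.$$

At $t=sU^2$, Eq. (9S) becomes

$$\|F_t-F\|_\sigma\le C\sqrt{se^{-cK}w}+Cs/U.$$

Given $\epsilon>0$, choose $K=\lceil C_\epsilon+c^{-1}\ln s\rceil$ with $C_\epsilon$ large. For all sufficiently large $U$, the right side is then at most $\epsilon\sqrt w$. Since ${\rm tr}\,\sigma F_t=w$, it follows that

$${\rm tr}\,\sigma FF_t\ge(1-\epsilon)w,\qquad{\rm tr}\,\sigma(1-F)F_t\le\epsilon w.$$

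Write $\rho(0)=h(N)\sigma$, where $h(N)=h(0)(z_0/z)^N$. The projector $F$ is supported on $N\ge K$, and $0\le F_t\le1$. For small $\epsilon$ and large $C_\epsilon$, we obtain

$${\rm tr}\,\rho(t)F\ge h(K)(1-\epsilon)w\ge2w\qquad\text{if }z_0>z,$$

$${\rm tr}\,\rho(t)F\le h(K)w+h(0)\epsilon w\le w/2\qquad\text{if }z_0<z.$$

In both cases $\|\rho(t)-\sigma\|_1\ge w/2\ge cs^{-\beta}$. This proves Eq. (6).

### E. Steady state and gap at arbitrary bias

*Steady state.* In finite dimension a stationary state $\rho$ exists. Let its eigenvalues be $\lambda_1\ge\dots\ge\lambda_D$, and suppose that $\lambda_{i+1}<z_*\lambda_i$ for some $i$. Let $P$ project on the first $i$ eigenvectors, and put $P'=1-P$. Stationarity gives

$$0={\rm tr}\,P'\mathcal L\rho=\sum_j\Lambda_j\,{\rm tr}\big(P'A_jP\rho A_j^\dagger-PA_jP'\rho A_j^\dagger\big).$$

The right side is at least

$$\sum_b\Big[(\Lambda_b^-\lambda_i-\Lambda_b^+\lambda_{i+1})\|P'a_bP\|_2^2+(\Lambda_b^+\lambda_i-\Lambda_b^-\lambda_{i+1})\|P'a_b^\dagger P\|_2^2\Big].$$

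All coefficients are positive, so $P$ commutes with the jumps. Then $P'(\mathcal D\rho)P=0$, and hence $P'[H,\rho]P=0$. The two blocks of $\rho$ have disjoint spectra, which forces $[H,P]=0$.

Equation (1S), with $Z=P$, $\omega=0$ and $k=r$, now says that $P$ is a scalar. This is a contradiction. Hence $\lambda_{i+1}\ge z_*\lambda_i$ for all $i$, and $\lambda_1\ge1/D$ gives Eq. (7). The steady state is unique, since the line through two distinct steady states would contain a singular one.

*Lower bound on the gap.* Equation (6S) holds for any Hermitian $X$, with $\rho_{ss}$ in place of $\sigma$. Let $Z_t$ be the traceless part of $X_t$. By Eq. (7), $v(t)$ is comparable to $\|Z_t\|_2^2$, and $\mathcal E(X_t)\ge c\sum_j\|[A_j,Z_t]\|_2^2$, uniformly in $U$.

For traceless $Z$ and large $U$, the last term of Eq. (1S) is absorbed by its left side. We may therefore use Eq. (5S) with $k=k_+$ and $\eta=0$. It gives

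$$\tau v(\tau)\le CU^{2k_+}v(0)\qquad(\tau\ge1).$$

The variance thus halves in every interval of length $2CU^{2k_+}$. This proves $\Delta\ge cU^{-2k_+}$.

*Upper bound on the gap.* Take $k=k_-$ and $F$ as in Sec. C. All estimates now hold in operator norm. Let $H'$ be obtained from $H$ by dropping the remainder in Eq. (7S), so that $[H',F]=0$ and $H-H'=O(U^{-2k})$.

Call an operator even or odd if it is block diagonal or block off-diagonal with respect to $F$. Since $F_0$ is a spectral projector of $V$, the map ${\rm ad}_{H'}$ is invertible on odd operators, with inverse $O(U^{-1})$. Let $\mathcal D_0^*$ be the dissipator built from the even parts of the jumps. It preserves odd operators, and $\mathcal D^*-\mathcal D_0^*=O(U^{-k})$ by Eq. (8S).

The diagonal blocks of $\mathcal D^*F$ are

$$-\sum_j\Lambda_jFA_j^\dagger(1-F)A_jF\qquad\text{and}\qquad\sum_j\Lambda_j(1-F)A_j^\dagger FA_j(1-F).$$

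Both are $O(U^{-2k})$. The odd part $Y$ of $\mathcal D^*F$ is $O(U^{-k})$. Define

$$\Phi=-(i\,{\rm ad}_{H'}+\mathcal D_0^*)^{-1}Y=O(U^{-k-1}).$$

Then $\mathcal L^*(F+\Phi)=O(U^{-2k})$, and contractivity gives

$$\|F_t-F\|\le C\big(U^{-k-1}+tU^{-2k}\big).\tag{10S}$$

The same proof applies with $k=1$, when $F_0$ projects on states with a multiply occupied anharmonic site. Since $F-F_0=O(U^{-1})$, this proves the fixed-time statement made after Eq. (8).

Return to $k=k_-$, and let $\mathcal P X={\rm tr}(\rho_{ss}X)\mathbb 1$. A nontrivial projector is at distance at least $1/2$ from every scalar. For large $U$, Eq. (10S) therefore gives

$$\|e^{t_0\mathcal L^*}-\mathcal P\|\ge\tfrac14\qquad\text{at }t_0=cU^{2k}.$$

Set $n=D^2$ and $\mathcal M=e^{t_0\mathcal L^*/n}-\mathcal P$. All powers of $\mathcal M$ have norm at most 2, and its eigenvalues have modulus at most $e^{-\Delta t_0/n}$. The Cayley–Hamilton theorem yields

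$$\tfrac14\le\|\mathcal M^n\|\le2\big[(1+e^{-\Delta t_0/n})^n-1\big].$$

Hence $\Delta t_0\le C$, which completes the proof of Eq. (8).
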